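# Near-Minimax Completion of a Binary Matrix with Unbounded Parameters and an Unknown Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the completion of an $N\times J$ binary matrix, $N\ge J$, from about $D\le\sqrt J$ random entries per row. The success probabilities are an unknown nondecreasing function of a rank-$r$ matrix, about which nothing else is assumed. We construct estimators with mean absolute error $D^{-1/2}$ for every monotone link, and with squared Hellinger error $D^{-1}$ for a class of models that includes the logistic, probit and noiseless ones. Both rates hold up to a fixed power of $r\log D$ and are minimax up to that factor. Under uniform sampling, the estimators run in polynomial time when $N\ge JD^{11r}$, and for matrices of any shape when $D$ is bounded or grows slowly. Unknown nonuniform sampling is also treated. The bounds give confidence intervals with guaranteed average coverage. The main tool is an extension of Forster's sign-rank inequality to all monotone transformations of a low-rank matrix.

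## 1. Introduction

Binary, or 1-bit, matrix completion asks for the success probabilities of a partly observed binary array, assuming that they are a monotone function of a low-rank matrix $M$ (Davenport et al., 2014; Cai and Zhou, 2013). Item response models and spatial voting models have this form. Chen et al. (2023) studied inference under the Rasch model and left multidimensional models as an open problem. Since then, Chen and Li (2024) have proved entrywise consistency at general rank, and Huang and Gu (2026) have obtained efficient inference from gradient descent. The main conditions of the latter include a known smooth link, incoherence, a bounded condition number, comparable link curvature across entries, and more than $(\log N)^{4r}$ observations per row.

Such theories rely on the curvature of the likelihood, which vanishes as responses become predictable. This matters in practice: the Senate scores fitted by Chen et al. (2023) span more than ten logits. With $D$ observations per row and $\gamma=\max|m_{ij}|$, the guarantees available under weaker assumptions are of three kinds.

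- Convex estimators for the logistic model have squared Hellinger error of order $\gamma\sqrt{r/D}$ (Davenport et al., 2014). They reach the rate $r/D$, up to logarithms, with a factor exponential in $\gamma$ (Klopp et al., 2015). Neither bound survives the noiseless limit, where even rank-three sign matrices can have polynomially small margin (Hatami et al., 2022).
- Tractable estimators for an unknown link assume smoothness. Ganti et al. (2015) treat Lipschitz links, and the exponent for singular value thresholding over Hölder classes deteriorates with the latent dimension (Chatterjee, 2015; Xu, 2018).
- Bounds based on sign-rank avoid these losses, but they concern global solutions of nonconvex problems (Srebro et al., 2004; Lee et al., 2021).

In this paper we show that, in two regimes, the rank constraint alone suffices for near-minimax estimation in polynomial time. The first regime has many more rows than columns, as in educational testing, and allows $D$ to grow polynomially. The second allows any shape, with $D$ bounded or slowly growing. In both, squared Hellinger or misclassification error $\delta$ is reached from $N\delta^{-1}\{r\log(1/\delta)\}^{O(1)}$ entries. The link is unknown, and there is no condition on the size, coherence, singular values or margin of $M$. To our knowledge, no earlier polynomial-time estimator has such a guarantee, even for noiseless data.

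The estimator repeatedly refines a partition of the matrix. This design follows weak regularity (Frieze and Kannan, 1999; Alon and Naor, 2006) and the analysis of decision trees by Kearns and Mansour (1999). Grothendieck's inequality was used for sparse graphs by Guédon and Vershynin (2016), and tall matrices were exploited by Cao et al. (2023).

The new ingredient is a proof that, while the fit is poor, some simple refinement removes a substantial fraction of the error. It extends the inequality of Forster (2002), using a scaling of the type introduced by Maronna (1976) and Tyler (1987) that makes the *tail* of a distribution radially isotropic.

Section 2 gives the model and the algorithm, Section 3 states the results, and Section 4 discusses their limits. Proofs are in the appendices.

We write $\langle X\rangle$ for the average entry of an $N\times J$ matrix and $\langle X\rangle_R$ for its average over a set $R$. Products inside these brackets are entrywise, and sets are identified with their indicators. A vector indexed by rows or by columns is viewed as a matrix constant in the other index. For $a,b\in[0,1]$, let
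$$H^2(a,b)=(\sqrt a-\sqrt b)^2+(\sqrt{1-a}-\sqrt{1-b})^2,$$
and let $\mathrm{KL}(a,b)$ be the Bernoulli Kullback–Leibler divergence. Positive constants $C$ and $c_0$ may change between lines. They depend at most on the constant $A$ of Condition 2.

## 2. Model and Estimation

Let $N\ge J$. We observe $Y_{ij}$ when $z_{ij}=1$. The model is as follows.

1. The variables $Y_{ij}\sim\mathrm{Bernoulli}(P_{ij})$ and $z_{ij}\sim\mathrm{Bernoulli}(\pi_{ij})$ are all independent.
2. $P_{ij}=F(m_{ij})$, where $F:\mathbb R\to[0,1]$ is nondecreasing and $m_{ij}=\theta_i^\top\lambda_j$ for arbitrary $\theta_i,\lambda_j\in\mathbb R^r$.
3. $p/\kappa\le\pi_{ij}\le p$ for some $\kappa\ge1$, and $D=pJ$ satisfies $3\le D\le\sqrt J$.

Only $r$, $p$ and $\kappa$ are known. The probabilities $\pi_{ij}$ may depend on $M$ in any way, and $\kappa=1$ is uniform sampling. An upper bound on $D$ can always be met by discarding observations at random.

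**Example 1.** In a $d$-dimensional item response model, $m_{ij}$ is an item intercept plus the inner product of abilities and loadings, so $r\le d+1$. Items may be arbitrarily easy, hard or discriminating.

**Example 2.** In spatial voting, $m_{ij}$ is the difference of the squared distances from legislator $i$ to the two outcomes of bill $j$ in $\mathbb R^d$, so again $r\le d+1$. Voting without error corresponds to the *noiseless link* $F(t)=1\{t>0\}$.

Set
$$L=\kappa r\log D,\qquad \varepsilon=L^{70}/D.$$
No attempt is made to optimize the powers of $L$. The tuning parameters are
$$T=\lceil L^{13}\rceil,\quad B=4T+1,\quad \sigma^2=L^{15}/D,\quad w=3T\sigma,\quad \eta=D^{-2r-3},$$
and the set of *levels* is $\mathcal D=\{2^{-l}:0\le l\le\lceil\log_2D\rceil\}$.

The algorithm maintains partitions of the rows and of the columns into *classes*. A *block* is the product of a row class and a column class. The rows start in one class. In the *one-sided* version every column is its own class throughout. In the *two-sided* version the columns start in one class.

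Each observed entry is assigned independently and uniformly to one of $B$ batches. For the batch in use, put $\hat\omega_{ij}=B/p$ on its entries and $\hat\omega_{ij}=0$ elsewhere.

**Algorithm 1.** If $\varepsilon>1$, return $\hat P\equiv1/2$. Otherwise repeat Steps 1–3 for $T$ rounds, perform Step 1 once more, and return $\hat P=q$.

*Step 1 (fit).* Take a new batch. On each block let $q$ be the observed proportion of ones, or $1/2$ if there is no observation, clipped to $[1/D,1-1/D]$. For any matrix $X$, write $\tilde X=1-X$ on blocks with $q>1/2$ and $\tilde X=X$ elsewhere.

*Step 2 (search).* Take a new batch and define
$$\hat\mu(h)=\langle\hat\omega\tilde Yh\rangle,\qquad \hat\nu(h)=\langle\hat\omega\tilde qh\rangle.$$
For $\alpha,\beta\in\mathcal D$, call $(u,f)$ *admissible* if

- $u\in[-1,1]^N$, and $u^2$ has average at most $\alpha$ on each row class;
- $f\in[-1,1]^{N\times J}$ depends on $i$ only through its class, and $\langle\tilde qf^2\rangle\le\beta$.

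In the two-sided version we also fix a union of blocks $G$ and require $f=Gv$ with $v\in[-1,1]^J$. For every $(\alpha,\beta)$, and every $G$ in the two-sided version, approximately maximize $\hat\mu(uf)-\hat\nu(uf)$ over admissible pairs as described below. For each pair found, list all sets
$$\{(i,j):\pm u_i>s,\ \pm f_{ij}>t\},\qquad s,t\ge0,$$
with all four choices of signs. Each listed set has the form
$$W=(S\times S')\cap G,\qquad G\text{ a union of blocks}.\tag{1}$$
Choose the listed $W$ that maximizes $|\hat\mu(W)-\hat\nu(W)|$ for absolute loss, or $|\hat\mu(W)^{1/2}-\hat\nu(W)^{1/2}|$ for Hellinger loss. Call the maximum $\Delta$.

*Step 3 (refine).* If $\kappa>1$, split every row class by $S$ and every column class by $S'$.

If $\kappa=1$, take a new batch and compute
$$\hat g_i=J^{-1}\sum_{j\in S'}\hat\omega_{ij}\tilde Y_{ij}G_{ij}.$$
Draw a grid on $\mathbb R$ of mesh $w$ with a uniform random shift. Divide each row class into pieces according to the grid cell containing $\hat g_i^{1/2}$. Within each class, merge all pieces with fewer than $\eta N$ rows into one. Let $\bar u_i$ be the proportion of the new class of $i$ that lies in $S$.

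In the two-sided version with $\kappa=1$, then refine the columns in the same way. Use another batch, the scores $N^{-1}\sum_i\hat\omega_{ij}\tilde Y_{ij}G_{ij}\bar u_i$, and the size threshold $\eta J$.

The maximization in Step 2 has the form $\max\sum_{s,t}K_{st}x_sy_t$, with constraints that are linear in the squares of the variables. Following Nesterov (1998), we replace the variables by vectors $X_s,Y_t$ and solve the resulting semidefinite program to accuracy $1/D$.

For any real matrix $K'$, the rounding of Alon and Naor (2006) finds in polynomial time signs whose bilinear value is at least an absolute constant times the maximum over unit vectors. Apply it to $K'_{st}=K_{st}\|X_s\|\|Y_t\|$, and attach the signs to $\|X_s\|$ and $\|Y_t\|$. This gives an admissible pair with value at least
$$c_0(\mathrm{OPT}-1/D).\tag{2}$$

When $\kappa=1$, a round adds at most $1/\eta$ classes on each side. When $\kappa>1$, it at most doubles their number. A side that starts with one class therefore never has more than $k$ classes, where
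$$k=D^{7r}\ \text{ if }\kappa=1,\qquad k=2^T\ \text{ if }\kappa>1.$$
The running time is $N^{O(1)}$ for the one-sided version and $2^{k^2}N^{O(1)}$ for the two-sided version. The exponents of $N$ are absolute.

## 3. Statistical Inference

We use two conditions. The first keeps the number of blocks below $N/D^4$.

**Condition 1.** For the one-sided version, $N\ge D^4kJ$. For the two-sided version, $N\ge D^4k^2$.

**Condition 2.** There is $A\ge1$ such that, for every $q\in(0,1)$, some $m\in\mathbb R$ and $s>0$ satisfy
$$A^{-1}|z|\le\frac{|F(m+sz)-q|}{\min(q,1-q)}\le A|z|\qquad\text{for all }|z|\le1.$$

Condition 2 concerns only the shape of the link and puts no restriction on $M$. It holds with an absolute $A$ in the following cases:

- the logistic link, with $s=1$;
- the probit link, with $s=1/(1+|m|)$, by the usual bounds on Mills' ratio;
- the ramp $F(t)=\min\{1,\max(0,t)\}$, with $s=\min(q,1-q)$.

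The condition is invariant under increasing affine changes of the argument. On the finitely many values $m_{ij}$, the noiseless link agrees with a sufficiently steep ramp, so the noiseless model is covered as well.

**Theorem 1.** *Assume the model of Section 2 and Condition 1.*

*(a) For every nondecreasing $F$, Algorithm 1 with absolute loss satisfies*
$$E\langle|\hat P-P|\rangle\le C\sqrt\varepsilon=\frac{C(\kappa r\log D)^{35}}{\sqrt D}.$$

*(b) Under Condition 2, Algorithm 1 with Hellinger loss satisfies*
$$E\langle H^2(\hat P,P)\rangle\le C\varepsilon=\frac{C(\kappa r\log D)^{70}}{D}.$$
*For the noiseless link, the expected proportion of entries on which $1\{\hat P_{ij}>1/2\}\ne Y_{ij}$ is at most $C\varepsilon$.*

*For the one-sided version, both parts remain true if each column has its own link $F_j$, with a common $A$ in part (b).*

**Remark 1.** Under uniform sampling, these rates are attained in polynomial time if $N\ge JD^{11r}$. For matrices of any shape they are attained in polynomial time if $D\le(\log N)^{1/(14r)}$ and $N$ is large. Under unknown nonuniform sampling, they are attained in polynomial time for any shape whenever $D$, $r$ and $\kappa$ are fixed and $N$ is large. The risk bounds contain no factor $\log N$, so they apply when only $O(N)$ entries are observed.

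The next result shows that the powers of $D$ cannot be improved.

**Proposition 1.** *Let $\kappa=1$ and $r\le D$. For the known logistic link, every estimator has worst-case absolute risk at least $c_0\sqrt{r/D}$ and worst-case squared Hellinger risk at least $c_0r/D$. For the noiseless link, the worst-case misclassification rate is at least $c_0/D$.*

Because Theorem 1 is uniform over the model, it yields intervals whose validity does not depend on unknown features of $M$.

**Corollary 1.** *In the setting of Theorem 1(b), fix $\rho\in(0,1)$ and put $\delta=C\varepsilon/\rho$, with the constant $C$ of that theorem. Let*
$$I_{ij}=\{x\in[0,1]:H^2(x,\hat P_{ij})\le\delta\}.$$
*The expected proportion of entries with $P_{ij}\in I_{ij}$ is at least $1-\rho$. Every $x\in I_{ij}$ satisfies*
$$|x-\hat P_{ij}|\le\delta+2\{\delta\min(\hat P_{ij},1-\hat P_{ij})\}^{1/2}.$$

Up to powers of $L$, the intervals have length $D^{-1/2}$ at uncertain entries and $D^{-1}$ at nearly deterministic ones.

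The geometric fact behind Theorem 1 has the following simple special case.

**Proposition 2.** *For every nondecreasing $F$, every $M$ of rank at most $r$ and every constant $q\in(0,1)$,*
$$\langle|F(M)-q|\rangle\le Cr^5\,\frac{\|F(M)-q\|_{\mathrm{op}}}{\sqrt{NJ}}.$$

For the noiseless link and $q=1/2$, this is the inequality of Forster (2002) with a larger power of $r$.

**Remark 2.** Condition 2 excludes links with a guessing parameter, and some such exclusion is probably needed for the fast rate. Take $m_{ij}=-(a_i-b_j)^2$ with labels in $\{1,\dots,K\}$, so that $r\le3$. Let $F$ jump from $1/3$ to $2/3$ at $-1/2$. This is a block model with $K$ communities. Efficient recovery in such models is conjectured to require $D$ of order $K^2$; see Luo and Gao (2024) for related evidence. Under that conjecture, the squared error $D^{-1/2}$ implied by part (a) is essentially the best achievable in polynomial time. Part (b) shows that this obstruction cannot arise for logistic, probit or noiseless models of fixed rank at bounded $D$.

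## 4. Discussions

In the regimes covered, efficient near-minimax completion of a binary matrix needs no bound on the parameters, no incoherence and no knowledge of the link. The results have three limits.

First, we do not obtain polynomial time for square matrices when $D$ is a power of $N$. The obstacle is the enumeration of $G$ in Step 2.

Second, the powers of $L$ are large. The theorem identifies the attainable rate, but Algorithm 1 is not a practical method as it stands.

Third, entries must be missing independently, and the guarantees are averages over entries. We do not treat the deterministic designs of Chen et al. (2023) or prove asymptotic normality. Consistency at every entry is impossible in this model, since a rank-one matrix may have a single nonzero entry.

## Appendix A: Proof of Theorem and Propositions

Put $\omega_{ij}=\pi_{ij}/p\in[1/\kappa,1]$. In a given round, let $P^0$ and $P^1$ be the matrices of $\omega$-weighted block means of $P$ before and after Step 3. Define
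$$\mu(h)=\langle\omega\tilde Ph\rangle,\qquad \nu(h)=\langle\omega\tilde qh\rangle.$$
We use the elementary inequalities
$$H^2(a,b)\le\mathrm{KL}(a,b),\qquad H^2(a,b)\le2|a-b|\min\Big\{1,\frac{|a-b|}{\min(b,1-b)}\Big\},\tag{3}$$
$$|a-b|\le H^2(a,b)+2H(a,b)\sqrt{\min(b,1-b)}.\tag{4}$$

**Proof of Theorem 1.** The losses are bounded, so we may assume that $\varepsilon\le1$ and that $D$ exceeds a large constant depending on $A$. Then $L$ is large, $2B\le D$, and $D^{-1/2}\le\sigma\le w\le1$.

Three lemmas, proved in Appendix B, describe a round. The first controls sampling error.

**Lemma 1.** *In each round, with probability at least $1-C/D$, we have $\langle\omega|q-P^0|\rangle\le C/D$, and all sets $W$ of the form (1) satisfy*
$$|\hat\mu(W)^{1/2}-\mu(W)^{1/2}|\le\sigma,\qquad|\hat\nu(W)^{1/2}-\nu(W)^{1/2}|\le\sigma.$$
*The first bound also holds for the final fit.*

The second says that a poor fit is detected.

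**Lemma 2.** *In each round, with probability at least $1-C/D$,*
$$\langle\omega|P-q|\rangle\le CL^5(\Delta+\sigma)\quad\text{in part (a)},$$
$$\langle\omega H^2(P,q)\rangle\le CL^8(\Delta+\sigma)^2\quad\text{in part (b)}.$$

The third says that the refinement retains the detected discrepancy.

**Lemma 3.** *With probability at least $1-C/D$, in every round there is $h\in[0,1]^{N\times J}$, constant on the new blocks, such that the chosen set $W$ satisfies*
$$\nu(h)=\nu(W),\qquad|\mu(h)^{1/2}-\mu(W)^{1/2}|\le12w.$$

These conclusions hold in all rounds outside an event of probability $CT/D\le C\varepsilon$, which contributes at most $C\varepsilon$ to the risk. We work outside that event. Since $\mu(h)=\langle\omega\tilde P^1h\rangle$, Lemmas 1 and 3 give
$$\big|\hat\mu(W)^{1/2}-\langle\omega\tilde P^1h\rangle^{1/2}\big|+\big|\hat\nu(W)^{1/2}-\langle\omega\tilde P^0h\rangle^{1/2}\big|\le Cw.\tag{5}$$

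*Part (b).* For $l=0,1$, let $\Psi^l=\langle\omega\,\mathrm{KL}(P,P^l)\rangle$. The new blocks refine the old ones, so
$$\Psi^0-\Psi^1=\langle\omega\,\mathrm{KL}(P^1,P^0)\rangle.$$
By (5), the triangle inequality in $L^2(\omega h)$, and (3),
$$\Delta\le\langle\omega H^2(P^1,P^0)\rangle^{1/2}+Cw\le(\Psi^0-\Psi^1)^{1/2}+Cw.$$

The weighted mean minimizes the weighted divergence on each block. Moreover, $q\in[1/D,1-1/D]$ and
$$x\log x-x+1\le C(1+\log_+x)(\sqrt x-1)^2\qquad(x\ge0).$$
Hence
$$\Psi^0\le\langle\omega\,\mathrm{KL}(P,q)\rangle\le C\log D\,\langle\omega H^2(P,q)\rangle.$$
Lemma 2 now yields, for large $L$,
$$\Psi^0\le L^{12}(\Psi^0-\Psi^1+w^2).\tag{6}$$

*Part (a).* We use a different potential. For $t\in[0,1]$, let $\rho_t^l$ be the weighted block means of $1\{P>t\}$ before ($l=0$) and after ($l=1$) refinement. Then $P^l=\int_0^1\rho_t^l\,dt$. With $\mathrm{Ent}$ the binary entropy, put
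$$\Psi^l=\int_0^1\langle\omega\,\mathrm{Ent}(\rho_t^l)\rangle\,dt,\qquad \mathcal E=\langle\omega|P-P^0|\rangle,\qquad b_t=\min(\rho_t^0,1-\rho_t^0).$$
On a block, $\int_0^{P^0}(1-\rho_t^0)\,dt+\int_{P^0}^1\rho_t^0\,dt$ is the weighted mean of $|P-P^0|$. Therefore
$$\int_0^1\langle\omega b_t\rangle\,dt\le\mathcal E.$$
Also, $\int_0^12\rho_t^0(1-\rho_t^0)\,dt$ is the mean absolute difference of two independent weighted draws of $P$ from the block. By Jensen's inequality, it is at least the weighted mean of $|P-P^0|$. Since
$$2\rho_t^0(1-\rho_t^0)\le\mathrm{Ent}(\rho_t^0)\le b_t\log(e/b_t)\le b_t(1+\log D)+1/D,$$
we obtain
$$\mathcal E\le\Psi^0\le(1+\log D)\mathcal E+1/D.\tag{7}$$

Let $d=\Psi^0-\Psi^1=\int_0^1\langle\omega\,\mathrm{KL}(\rho_t^1,\rho_t^0)\rangle\,dt$. By (5), then (3), (4) and the Cauchy–Schwarz inequality,
$$\Delta\le\langle\omega|P^1-P^0|\rangle+Cw\le d+2\sqrt{d\mathcal E}+Cw.$$
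Lemmas 1 and 2 give $\mathcal E\le CL^5(d+\sqrt{d\mathcal E}+w)$, so $\mathcal E\le CL^{10}(d+w)$. With (7), for large $L$,
$$\Psi^0\le L^{12}(\Psi^0-\Psi^1+w).\tag{8}$$

*Conclusion.* Put $\xi=w$ in part (a) and $\xi=w^2$ in part (b). Inequalities (6) and (8) read
$$\Psi^1\le(1-L^{-12})\Psi^0+\xi.$$
Initially $\Psi^0\le\log2$. After $T\ge L^{12}\log D$ rounds, the potential is at most $1/D+L^{12}\xi$.

Now use (3) or (7), Lemma 1 for the final fit, and $\omega\ge1/\kappa$. The unweighted loss is at most $C\kappa L^{12}\xi$. Because $w^2\le36L^{41}/D$, this is at most $C\sqrt\varepsilon$ in part (a) and $C\varepsilon$ in part (b).

Finally, a misclassified noiseless entry has $H^2\ge2-\sqrt2$, which gives the misclassification bound. ∎

**Proof of Corollary 1.** Coverage follows from Theorem 1(b) and Markov's inequality. The length bound is (4). ∎

**Proof of Proposition 1.** Divide the columns into $r$ groups of size at most $2J/r$. Let $m_{ij}=\pm\sqrt{r/D}$, with an independent uniform sign for each row and group. This matrix has rank at most $r$.

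Changing one sign changes the law of the data by a Kullback–Leibler divergence of at most $1$, hence by at most $2^{-1/2}$ in total variation. It changes the corresponding $P_{ij}$ by at least $\sqrt{r/D}/3$. Each entry therefore has Bayes absolute risk at least $c_0\sqrt{r/D}$. The Hellinger bound follows from $H^2(a,b)\ge(a-b)^2/2$ and Jensen's inequality.

For the noiseless link, take $m_{ij}=s_i1\{j\le\lceil J/D\rceil\}$ with independent uniform signs $s_i$. With probability at least $(1-p)^{1+1/p}\ge c_0$, none of the first $\lceil J/D\rceil$ entries of row $i$ is observed. Each of them is then misclassified with probability $1/2$. ∎

**Proof of Proposition 2.** Apply Lemma 5(a) below with one block and $\omega\equiv1$. For vectors of levels $\alpha$ and $\beta$,
$$c_R(u,v)\le\sqrt{\alpha\beta}\,\|P-q\|_{\mathrm{op}}/\sqrt{NJ}.$$
Each level has $2r+3$ vectors on each side, and $\sum_{\alpha\in\mathcal D}\sqrt\alpha<4$. Sum over all pairs and let $D\to\infty$. ∎

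## Appendix B: Proofs of Supporting Lemmas

We begin with two deterministic lemmas. The first finds an ellipsoid whose complement has prescribed mass and is radially isotropic.

**Lemma 4.** *Let $x$ be a random vector in $\mathbb R^n$ with bounded density and bounded support, and let $0<\rho<1$. There is a positive definite $V$ such that*
$$\phi(x)=\frac{Vx}{\|Vx\|}1\{\|Vx\|>1\}$$
*satisfies $E\phi\phi^\top=(\rho/n)I$. In particular, $\Pr(\|Vx\|>1)=\rho$.*

**Proof.** For positive definite $\Sigma$, let
$$\Lambda(\Sigma)=E\log_+(x^\top\Sigma x)-(\rho/n)\log\det\Sigma.$$
The assumptions on $x$ imply that $C_x=\sup_{\|v\|=1}E\log_+\{(v^\top x)^{-2}\}$ is finite. If $s_1$ and $s_n$ are the largest and smallest eigenvalues of $\Sigma$, then
$$\Lambda(\Sigma)\ge(1-\rho)\log_+s_1+(\rho/n)\log_+(1/s_n)-C_x.$$
So $\Lambda$ attains its minimum. It is differentiable, because $\log_+$ is Lipschitz and $\Pr(x^\top\Sigma x=1)=0$. At a minimizer,
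$$E\Big[\frac{xx^\top}{x^\top\Sigma x}1\{x^\top\Sigma x>1\}\Big]=\frac\rho n\Sigma^{-1}.$$
Take $V=\Sigma^{1/2}$. The last claim follows by taking traces. ∎

The next lemma provides a short list of vectors that detects the error on all blocks at once. It holds for every $D\ge3$.

**Lemma 5.** *Fix row and column partitions, weights $\omega_{ij}\in[1/\kappa,1]$, and a block-constant $q$ with values in $(0,1)$. For each $\alpha\in\mathcal D$ there are $2r+3$ vectors $u\in[-1,1]^N$, said to have level $\alpha$, for which $u^2$ has average at most $\alpha$ on every row class. There are corresponding column vectors $v$ with levels $\beta\in\mathcal D$. They can be chosen so that the following holds on every block $R$, where*
$$c_R(u,v)=|\langle\omega(P-q)uv\rangle_R|.$$

*(a) For every nondecreasing link,*
$$\langle\omega|P-q|\rangle_R\le C\kappa r^3\sum_{u,v}c_R(u,v)+C/D.$$

*(b) Under Condition 2, with $\alpha$ and $\beta$ the levels of $u$ and $v$,*
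$$\langle\omega H^2(P,q)\rangle_R\le C\kappa^2r^6\sum_{u,v}\frac{c_R(u,v)^2}{c_R(u,v)+\tilde q\alpha\beta}+C/D.$$

*The link may differ between blocks.*

**Proof.** Condition 2 implies that $F$ is continuous with range containing $(0,1)$. In part (a) we may assume the same, by changing $F$ away from the finitely many values $m_{ij}$.

*Construction.* Put $n=r+1$ and fix $\zeta>0$. For a row class, draw $i$ uniformly from it. Let $x$ be $(\theta_i,1)$ plus an independent uniform point of the ball of radius $\zeta$. For $\alpha\in\mathcal D$, take $V_\alpha$ and $\phi_\alpha$ from Lemma 4 with $\rho=\alpha/2$.

Let $X_\alpha$ be the event that $\alpha$ is the largest level with $\|V_\alpha x\|\le1$. Then $\Pr(X_\alpha)\le\alpha$: this is trivial for $\alpha=1$, and otherwise $X_\alpha\subset\{\|V_{2\alpha}x\|>1\}$. These disjoint events cover all but probability $1/D$.

The *tests* of level $\alpha$ are the coordinates of $\phi_\alpha$, the coordinates of $V_\alpha x\,1_{X_\alpha}$, and $1_{X_\alpha}$. There are $2n+1=2r+3$ of them. Each is bounded by one and has second moment at most $\alpha$. They depend only on the row class. For a column class, define $y$, $V'_\beta$, $\phi'_\beta$, $X'_\beta$ and the tests in the same way from $(\lambda_j,1)$.

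Fix a block and draw $(i,x)$ and $(j,y)$ independently. Choose $m$ with $F(m)=q$, as in Condition 2 for part (b). Set
$$\Gamma=\mathrm{diag}(I_r,-m),\qquad\ell=x^\top\Gamma y,\qquad Q=F(m+\ell)-q.$$
Monotonicity gives $Q\ell\ge0$.

Fix levels $\alpha,\beta$, and write $Z=X_\alpha\cap X'_\beta$. Let $c$ be the largest value of $|E[\omega_{ij}Q\,u(x)v(y)]|$ over tests $u,v$ of these levels. Define
$$\Gamma'=V_\alpha^{-1}\Gamma(V'_\beta)^{-1},\qquad t=\|\Gamma'\|_F>0,\qquad\Phi=\phi_\alpha^\top\Gamma'\phi'_\beta/t.$$
Directly from the definitions,
$$|\Phi|\le1,\qquad Q\Phi\ge0,\qquad|\ell|\ge t|\Phi|,\qquad|\ell|\le t\ \text{ on }Z.$$
Lemma 4 and independence give
$$E\Phi^2=\frac{\alpha\beta}{4n^2},\qquad\Pr(\Phi\ne0)\le\frac{\alpha\beta}4.\tag{9}$$
Both $\Phi$ and $(\ell/t)1_Z$ are linear combinations of products of tests, with absolute coefficients summing to at most $n$. Hence
$$E|Q\Phi|\le\kappa nc,\qquad E[\omega|Q\ell|1_Z]\le tnc.\tag{10}$$

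*Absolute error.* By (9), the event $|\Phi|<1/(2n)$ contributes at most a quarter of $E\Phi^2$. So one of the events $\Phi\le-1/(2n)$ and $\Phi\ge1/(2n)$ contributes at least $3/8$ of it. Suppose it is the first; the other case is symmetric.

On that event $\ell\le-t/(2n)$, so $|Q|\ge g_0:=q-F(m-t/(2n))$. Since $|\Phi|\ge\Phi^2$, (9) and (10) imply
$$g_0\alpha\beta\le11\kappa n^3c.$$
By monotonicity, the negative part of $Q$ satisfies $Q_-\le g_0+2n|Q\ell|/t$ everywhere. As $\Pr(Z)\le\alpha\beta$,
$$E[\omega Q_-1_Z]\le11\kappa n^3c+2n^2c.$$
Finally, $|Q|=Q+2Q_-$, and $|E[\omega Q1_Z]|\le c$ because $1_Z$ is a product of tests. Therefore
$$E[\omega|Q|1_Z]\le27\kappa n^3c.\tag{11}$$

*Hellinger error.* Take $s$ from Condition 2 and put $\tau=\min(t/s,1)$. The lower bound in that condition and monotonicity give
$$|Q|\ge A^{-1}\tilde q\min(|\ell|/s,1)\ge A^{-1}\tilde q\tau|\Phi|.$$
By (9) and (10), $\tau\tilde q\alpha\beta\le4A\kappa n^3c$. As $\tau\le1$, it follows that
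$$\tau\le\frac{5A\kappa n^3c}{c+\tilde q\alpha\beta}.$$
On $Z$, the upper bound in Condition 2 gives $\min(1,|Q|/\tilde q)\le A\tau$. Using (3) and (11),
$$E[\omega H^2(q+Q,q)1_Z]\le2A\tau E[\omega|Q|1_Z]\le\frac{270A^2\kappa^2n^6c^2}{c+\tilde q\alpha\beta}.\tag{12}$$

*Removing the perturbation.* Sum (11) and (12) over $\alpha$ and $\beta$. The uncovered event contributes at most $C/D$.

For each level and each of the $2r+3$ test indices, let $u_i$ be the conditional mean, given $i$, of that test for the class of $i$. Define $v_j$ likewise. Jensen's inequality gives the required bounds on these vectors.

Let $\zeta\to0$ along a sequence on which all the vectors converge. On each block $Q\to P_{ij}-q$ uniformly, and the two inequalities pass to the limit. ∎

We now turn to the probabilistic lemmas. Condition on the batches and grid shifts used so far. Each entry outside the used batches then lies in batch $b$ independently, with probability
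$$\frac{\pi_{ij}/B}{1-(b-1)\pi_{ij}/B},$$
and its response is still Bernoulli$(P_{ij})$. So the conditional mean $\omega'$ of $\hat\omega$ satisfies $\omega'_{ij}\le2$ and $|\omega'_{ij}-\omega_{ij}|\le z_{ij}+2p$.

Since $D\le\sqrt J$, we have $p\le1/D$. For any fixed row, any fixed column, or the whole matrix, Chernoff's bound shows that
$$\text{the average of }|\omega'-\omega|\text{ is at most }4/D\text{ with probability at least }1-e^{-D/3}.\tag{13}$$

We also use a consequence of the Bernstein and lower-tail Chernoff inequalities. If $X$ is a sum of independent variables in $[0,a]$, then
$$\Pr\big(|\sqrt X-\sqrt{EX}|>\sqrt{2ax}\big)\le2e^{-x}.\tag{14}$$

**Proof of Lemma 1.** Let $q^\circ$ be the fit before clipping. On a block $R$ we have $\langle\hat\omega(Y-q^\circ)1_R\rangle=0$. Hence
$$\langle\omega|q^\circ-P^0|1_R\rangle\le|\langle(\hat\omega Y-\omega P)1_R\rangle|+|\langle(\hat\omega-\omega)1_R\rangle|.$$
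Sum over blocks. By (13), replacing $\omega$ by $\omega'$ on the right costs at most $8/D$. Each resulting centered term has conditional variance at most $2B\langle1_R\rangle/(DN)\le\langle1_R\rangle/N$.

There are at most $N/D^4$ blocks. By the Cauchy–Schwarz inequality, the sum of the absolute values has expectation at most $2D^{-2}$. Markov's inequality proves the first claim, since clipping adds at most $1/D$.

There are at most $2^{N+J+N/D^4}\le8^N$ sets of the form (1). For each, $\hat\mu(W)$ and $\hat\nu(W)$ are conditionally sums of independent variables in $[0,B/(DN)]$. Apply (14) with $x=3N$, a union bound, and (13). The deviations of the square roots are at most $\sqrt{6B/D}+2/\sqrt D\le\sigma$. ∎

**Proof of Lemma 2.** Take the vectors of Lemma 5 for the current partitions and fit. In the one-sided version each block lies in one column, so column-specific links are allowed.

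Fix a pair $(u,v)$ with levels $(\alpha,\beta)$. For part (a), group the blocks by the sign of $\langle\omega(\tilde P-\tilde q)uv\rangle_R$. For part (b), group them by this sign and by the value $\vartheta\in\mathcal D$ for which
$$\vartheta/2<\frac{c_R}{c_R+\tilde q\alpha\beta}\le\vartheta.\tag{15}$$
Blocks with no such $\vartheta$ have $c_R^2/(c_R+\tilde q\alpha\beta)\le1/D$ and are set aside.

For a group with union $G$, put $f=Gv$ and
$$C_G=\sum_{R\subset G}\langle1_R\rangle c_R=|\mu(uf)-\nu(uf)|.$$
The pair $(u,f)$ is admissible at $(\alpha,\beta')$, where $\beta'$ is the smallest level that is at least $\langle\tilde qf^2\rangle$.

There are at most $CL^3$ such pairs, and all are determined before the batch of Step 2 is read. For each, $\hat\mu(uf)-\hat\nu(uf)$ has conditional variance at most $1/N\le D^{-4}$. By Chebyshev's inequality and (13), with probability at least $1-C/D$ they all satisfy
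$$C_G\le|\hat\mu(uf)-\hat\nu(uf)|+C/D.$$
We work on this event and that of Lemma 1.

Let $(u^*,f^*)$ be the pair returned at $(\alpha,\beta')$, for this $G$ in the two-sided version. The admissible set is invariant under $u\mapsto-u$, so (2) gives
$$C_G\le C|\hat\mu(u^*f^*)-\hat\nu(u^*f^*)|+C/D.\tag{16}$$
Moreover,
$$u^*f^*=\sum_{e,e'\in\{\pm1\}}ee'\int_0^1\!\!\int_0^11\{eu^*>s,\ e'f^*>t\}\,ds\,dt,\tag{17}$$
and every set in (17) is listed in Step 2.

*Part (a).* Equations (16) and (17) give $C_G\le C(\Delta+1/D)$. Sum over the two groups and the $O(r^2\log^2D)$ pairs $(u,v)$. Lemma 5(a) gives the claim.

*Part (b).* Let $W_{s,t}$ be one of the sets in (17). Because $\tilde q(f^*)^2$ depends on $i$ only through its class,
$$\nu(W_{s,t})\le\frac{\langle\tilde q(u^*f^*)^2\rangle}{s^2t^2}\le\frac{\alpha\beta'}{s^2t^2}.$$
The definition of $\Delta$ and Lemma 1 then give
$$|\hat\mu(W_{s,t})-\hat\nu(W_{s,t})|\le\Delta^2+2\Delta\hat\nu(W_{s,t})^{1/2}\le(\Delta+\sigma)^2+2\Delta\min\Big\{1,\frac{\sqrt{\alpha\beta'}}{st}\Big\}.$$
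For $0<a\le1$, the integral of $\min\{1,a/(st)\}$ over the unit square is at most $a\{1+\log(1/a)\}^2$. Hence
$$C_G\le C\{(\Delta+\sigma)^2+\Delta\sqrt{\alpha\beta'}\log^2D\}.\tag{18}$$
By the choice of $\beta'$ and (15),
$$\alpha\beta'\le2\sum_{R\subset G}\langle1_R\rangle\tilde q\alpha\beta+1/D\le4C_G/\vartheta+1/D.$$
Put $X=\vartheta C_G$ and multiply (18) by $\vartheta\le1$. This gives
$$X\le C\{(\Delta+\sigma)^2+\Delta\sqrt{X+\sigma^2}\log^2D\},$$
and so $X\le C(\Delta+\sigma)^2\log^4D$.

By (15), $X$ is at least $\sum_{R\subset G}\langle1_R\rangle c_R^2/(c_R+\tilde q\alpha\beta)$. Sum over the $O(\log D)$ groups and the $O(r^2\log^2D)$ pairs. Lemma 5(b) gives
$$\langle\omega H^2(P,q)\rangle\le C\kappa^2r^8(\log D)^7(\Delta+\sigma)^2\le CL^8(\Delta+\sigma)^2.\qquad∎$$

**Proof of Lemma 3.** If $\kappa>1$, take $h=1_W$. Suppose that $\kappa=1$, so that $\omega\equiv1$.

*Types.* The rows of $P$, viewed as functions of $j$, have pseudo-dimension at most $r$, even with column-specific links. Indeed, any $r+1$ loadings satisfy a nontrivial relation $\sum_ja_j\lambda_j=0$. If these columns were shattered, there would be rows $i,i'$ with $a_j(P_{ij}-P_{i'j})>0$ whenever $a_j\ne0$. Monotonicity would give $\sum_ja_j(\theta_i-\theta_{i'})^\top\lambda_j>0$, which is impossible.

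Haussler (1995) proved that a family of $[0,1]$-valued functions of pseudo-dimension at most $r$ has at most $e(r+1)(2e/\delta)^r$ members that are pairwise $\delta$-separated in $L^1$ of a probability measure. Take $\delta=\sigma^2/2$. We obtain a fixed partition of the rows into $K\le D^{2r}$ *types* such that rows of the same type satisfy
$$J^{-1}\sum_j|P_{ij}-P_{i'j}|\le\sigma^2.$$
The types are used only in the analysis.

*Few rows are lost.* In a given round, let
$$g_i=J^{-1}\sum_{j\in S'}\tilde P_{ij}G_{ij}.$$
Rows with the same type and class have $|\sqrt{g_i}-\sqrt{g_{i'}}|\le\sigma$. By (13), and (14) with $a=B/D$ and $x=3\log D$,
$$\Pr\big(|\sqrt{\hat g_i}-\sqrt{g_i}|>\sigma\big)\le3D^{-3}.$$
Declare a row permanently *lost* once this deviation occurs, or once it falls in a piece with fewer than $\eta N$ rows.

Count the pairs (type, class) that contain a row not yet lost. Initially there are at most $K$. Within one such pair, after removing the rows that deviate in the current round, all values $\sqrt{\hat g_i}$ lie in an interval of length $3\sigma$. The independent grid cuts this interval at most once, with probability at most $3\sigma/w=1/T$.

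By induction, in every round the expected number of pairs (type, piece) containing a remaining row is at most $K(1+1/T)^T\le eK$. The expected proportion of rows newly lost in a round is therefore at most
$$3D^{-3}+eK\eta\le6D^{-3}.$$
Since $T\le D$, Markov's inequality shows that at most $N/D$ rows are ever lost, with probability at least $1-6/D$.

*The function $h$.* Work on this event. On each new class, let $s_i$ be the value of $\sqrt g$ at one row of that class that is not lost, or zero if there is none. Rows that are not lost satisfy
$$|\sqrt{g_i}-s_i|\le w+2\sigma\le2w.$$
Thus the root mean square of $\sqrt g-s$ is at most $2w+D^{-1/2}\le3w$.

Because $s$ is constant on new classes, $\sum_{i\in S}s_i^2=\sum_i\bar u_is_i^2$. Also,
$$\mu(W)=N^{-1}\sum_{i\in S}g_i,\qquad \mu(\bar uG1_{S'})=N^{-1}\sum_i\bar u_ig_i.$$
Two applications of the triangle inequality give
$$|\mu(\bar uG1_{S'})^{1/2}-\mu(W)^{1/2}|\le6w.$$
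Moreover $\nu(\bar uG1_{S'})=\nu(W)$, because $\tilde qG$ is constant on old blocks. In the one-sided version, $h=\bar uG1_{S'}$ has the required properties.

In the two-sided version, apply the same argument to the columns, with true scores $N^{-1}\sum_i\tilde P_{ij}G_{ij}\bar u_i$. Their estimates have summands in $[0,B/(pN)]\subset[0,B/D]$, and the columns also have pseudo-dimension at most $r$. This replaces $1_{S'}$ by its average $\bar v$ over the new column classes. The replacement preserves $\nu$ and changes $\mu^{1/2}$ by at most $6w$. Take $h=\bar uG\bar v$. ∎
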